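\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Born-rule probabilities from state-independent\\ random-matrix dynamics: Rigorous results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that independent random Hamiltonians, whose law does not depend on the
measured state, can produce the Born rule as the law of first entry into
detector classes. The model is a finite-dimensional particle--device system
with Gaussian unitary noise acting inside conserved sectors. For any number of
outcomes and every particle state, the outcome law is within
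$\eps+O(\eps^2)$ of the Born law in total variation, where $\eps$ is the
detector tolerance. The noise is not tuned to $\eps$, and convergence holds for
every ensemble of sector Hamiltonians that has a density. For continuous
monitoring we compute the sharp-detector limit explicitly and show that it
tends to the Born law as the device grows. We also prove that the mechanism
proposed earlier, an unbiased walk of the squared amplitudes, is impossible. In
any dimension and for any ensemble, first-entry probabilities differ from the
Born weights by more than $1/48$ somewhere in the state space. A restriction on
the initial state, such as a ready device, is therefore necessary.
\end{abstract}

\section{Introduction}

Kryukov's random-matrix conjecture {\bf (RM)} \cite{KT,KN} describes
measurement by unitary steps whose Hamiltonians are drawn independently from
the Gaussian Unitary Ensemble (GUE). An outcome is recorded when the state
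enters a finite-resolution detector class. The central claim, maintained in the
later account \cite{KB}, is that these outcomes have Born probabilities. The
evidence in the numerical study \cite{KN} is a two-outcome gambler's-ruin walk.
That walk is assumed to be unbiased and is not generated from the Hamiltonians.
For more outcomes, records are sampled directly from the Born weights.

Here we derive the outcome law from the unitary dynamics itself. We keep the
first-entry recording rule and the independent, state-independent steps.

We first show that the unbiased walk cannot be realized. The obstruction has an
absolute constant, $1/48$, which is optimal within a factor of three. It holds
in every dimension and allows noise with arbitrary memory
(Theorem~\ref{thm:nogo}).

We then prove the main result, Theorem~\ref{thm:born}. The device starts in a
ready state, and the noise acts separately in sectors labelled by the measured
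eigenvalue. In sector $k$, pointer position $k$ has one more level than the
other positions. This single difference in dimension gives the Born rule for
any number of outcomes, with an error bound uniform in the particle state. At
the recording time the particle is close to the corresponding eigenstate.

We next treat continuous monitoring, for which the limiting law has a closed
form (Theorem~\ref{thm:cont}). Finally, we consider devices tuned to a given
tolerance. One of them gives the Born rule exactly. Another shows that fully
isotropic GUE noise, together with a deterministic drive, can approximate any
continuous outcome law. Isotropy therefore does not select the Born rule.

The closest earlier proposal is that of Torres \cite{Torres}, who postulated the
Born rule for a unitary random walk in the limit of small tolerance and drafted
an argument comparing small volumes. For two outcomes he uses Haar measure,
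under which the two classes have equal volume, so that argument cannot be
completed as it stands. The idea of comparing volumes is also used below. It is
related to Schulman's counting of special states \cite{Schulman} and to the
Wiener--Siegel rule \cite{WS}. The gambler's-ruin picture is due to Pearle
\cite{Pearle}, whose dynamics is nonlinear. Earlier obstructions to linear
reduction \cite{BG,Mertens} concern the state at a fixed or late time, and so
do not cover recording times that depend on the state. We know of no previous
proof of a Born first-entry law for independent, state-independent random
Hamiltonians. No simulations are used in this paper.

\section{Finite-dimensional set-up}

The \emph{GUE diffusion} on $\C^N$ is the small-step limit of {\bf (RM)}. It is
the Stratonovich equation
\[
dU_t=-i\,dW_t\circ U_t,\qquad U_0=I,\qquad
dW_{ab}\,dW_{cd}=\delta_{ad}\delta_{bc}\,dt,
\]
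where $W$ is a Hermitian Brownian matrix. The ray of $U_t\psi$ is a Brownian
motion on $\mathbb{CP}^{N-1}$. For a projection $P$, It\^o's formula shows that
$x=\|PU_t\psi\|^2$ is a diffusion with generator
\begin{equation}\label{jacobi}
x(1-x)\,\partial_x^2+(\operatorname{rank}P-Nx)\,\partial_x .
\end{equation}
This is the well-known Jacobi process; see \cite{Demni,Toth}. Under the
invariant measure, $x$ has the Beta law with parameters
$(\operatorname{rank}P,\,N-\operatorname{rank}P)$.

Given mutually orthogonal projections $R_1,\dots,R_n$ and a tolerance
$0<\eps<1/2$, the detector classes are
\[
\mathcal C_j=\{\Psi:\ \|\Psi\|=1,\ \|R_j\Psi\|^2\ge1-\eps\}.
\]
They are disjoint. We write $T$ for the first inspection time at which the
state lies in a class, and $h_j$ for the probability that this class is
$\mathcal C_j$. Probability vectors are compared in total variation,
\[
\|h-p\|_{\rm TV}=\max_J\Big|\sum_{j\in J}(h_j-p_j)\Big|=\sum_j(p_j-h_j)_+ .
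\]

\section{Obstruction to an unbiased reduction coordinate}

\subsection{Purpose of the calculation}

For a qubit with $p=\|R_1\psi\|^2$, the drift in \eqref{jacobi} is $1-2p$. The
coordinate without drift is $\ln(p/(1-p))$. Optional stopping gives
\begin{equation}\label{qubit}
h_1=\frac12+\frac{\ln\big(p/(1-p)\big)}{2\ln\big((1-\eps)/\eps\big)},
\qquad \eps\le p\le1-\eps .
\end{equation}
This tends to $1/2$ as $\eps\to0$ for every $p\in(0,1)$. We ask whether another
ensemble, a larger space or a different recording rule could restore the
unbiased walk.

\subsection{Set-up}

Let $P\ne0,I$ be a projection on a Hilbert space of any dimension, and let
$Q=I-P$. Let $U_t$, with $U_0=I$, be a unitary process adapted to a filtration
$(\mathcal F_t)$, in discrete time or with continuous paths. The same process
acts on all initial states. Each unit vector $\psi$ has an almost surely finite
stopping time $T_\psi$ and an event $O_\psi\in\mathcal F_{T_\psi}$, on which
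the outcome associated with $P$ is recorded.

\subsection{Results}

\begin{theorem}\label{thm:nogo}
Suppose that, for every unit vector $\psi$ and every stopping time
$\sigma\le T_\psi$,
\begin{equation}\label{track}
\big|\PP(O_\psi\mid\mathcal F_\sigma)-\|PU_\sigma\psi\|^2\big|\le\delta
\quad\text{almost surely}.
\end{equation}
Then $\delta>1/48$.
\end{theorem}

\begin{proof}
Suppose that \eqref{track} holds with $\delta=1/48$. Choose unit vectors
$\xi=P\xi$ and $\zeta=Q\zeta$, and consider the four test states
\[
\tfrac12(\sqrt3\,\xi\pm\zeta),\qquad \tfrac12(\xi\pm\sqrt3\,\zeta).
\]
Let $\sigma$ be the smallest of their four recording times. Put
\[
U=U_\sigma,\qquad A=\|QU\xi\|^2,\qquad B=\|PU\zeta\|^2 .
\]
Taking expectations in \eqref{track} at the times $0$ and $\sigma$ gives, for
each test state,
\[
\big|\E\|PU\psi\|^2-\|P\psi\|^2\big|\le2\delta .
\]
Averaging over the sign removes the cross terms. The averages of
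$\|PU\psi\|^2$ over the two pairs are $\frac34(1-A)+\frac14B$ and
$\frac14(1-A)+\frac34B$. Their difference is $\frac12(1-A-B)$, and at time zero
it is $\frac12$. Hence
\[
\E(A+B)\le8\delta=\tfrac16,
\]
so that $A+B\le1/6$ with positive probability.

On this event the triangle inequality gives, for all four test states,
\[
\|QU\psi\|\ge\frac{\sqrt{1-B}-\sqrt{3A}}2
\ge\frac{\sqrt{5/6+A}-\sqrt{3A}}2
\ge\frac{1-1/\sqrt2}{2}>\frac1{\sqrt{48}} .
\]
The third step holds because the preceding expression decreases in
$A\in[0,1/6]$. Exchanging $A$ and $B$ gives the same bound for $\|PU\psi\|$.
Thus $\delta<\|PU\psi\|^2<1-\delta$ for every test state.

However, $\sigma=T_\psi$ for at least one test state. On $\{\sigma=T_\psi\}$
the conditional probability in \eqref{track} is $0$ or $1$, so
$\|PU\psi\|^2$ is within $\delta$ of $0$ or $1$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor}
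Let the state evolve by independent, identically distributed unitaries, or by a
time-homogeneous white-noise Hamiltonian with any mean and covariance. Let the
classes be any disjoint closed sets whose union is reached almost surely from
every state, time zero included. Then some unit vector $\psi$ satisfies
\[
\big|h_1(\psi)-\|P\psi\|^2\big|>\tfrac1{48}.
\]
The statement is false with $1/16$ in place of $1/48$.
\end{corollary}

\begin{proof}
The strong Markov property gives
$\PP(O_\psi\mid\mathcal F_\sigma)=h_1(U_\sigma\psi)$, so
Theorem~\ref{thm:nogo} applies.

For the last assertion take \eqref{qubit} with $\eps=1/16$. On $[0,\eps]$ the
error is at most $1/16$. On $[\eps,1/2]$ the function $h_1-p$ is concave, with
end values $-1/16$ and $0$. Its tangent at $p=1/4$ stays below $0.051$ on this
interval. The range $p\ge1/2$ is symmetric.
\end{proof}

\subsection{Interpretation}

Suppose that $\|PU_t\psi\|^2$ were a martingale stopped within $\eps$ of an
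endpoint. Then \eqref{track} would hold with $\delta=\eps$. For
$\eps\le1/48$, no state-independent unitary process therefore generates the
walk simulated in \cite{KN}. The proof uses linearity as in \cite{BG}; the
additional step is to stop several initial states at a common random time.

By Corollary~\ref{cor}, the Born rule can hold only on a restricted set of
initial states. The natural restriction is that the device starts in a ready
state. This alone does not suffice for GUE noise on the whole tensor product. A
unitary acting on the particle preserves both that noise and the pointer
classes of the device, so the outcome law does not depend on the particle
state. The coupling must distinguish the measured basis.

\section{Born-rule probabilities from a particle--device walk}

\subsection{Purpose of the calculation}

We now give such a coupling. The squared amplitudes of the initial state will
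be conserved, and they will determine how often the walk visits each class.

\subsection{Set-up}\label{sec:model}

Fix integers $n\ge2$, $d\ge1$ and $N\ge(n+2)d$, and put
\[
m=N-d\ge3 .
\]
The particle space is $\C^n$, with measured basis $e_1,\dots,e_n$. The device
space is $\mathcal D_0\oplus\mathcal D_1\oplus\dots\oplus\mathcal D_n$. The
ready subspace $\mathcal D_0$ has dimension $N-nd-1\geq1$, and each pointer
subspace $\mathcal D_j$ has dimension $nd+1$. The classes are defined by the
projections $R_j$ onto $\C^n\otimes\mathcal D_j$.

Choose orthogonal decompositions
\[
e_j\otimes\mathcal D_j=\bigoplus_{k=1}^nV_{jk},\qquad \dim V_{jk}=d+\delta_{jk},
\]
and define the sectors
\[
E_k=(e_k\otimes\mathcal D_0)\oplus\bigoplus_{j=1}^nV_{jk}.
\]
They are mutually orthogonal and have dimension $N$. The random Hamiltonian is
$H_1\oplus\dots\oplus H_n$, with $H_k$ acting on $E_k$, and it vanishes on the
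orthogonal complement of the sectors. The evolutions between successive
inspections are independent elements of
\[
G=U(E_1)\times\dots\times U(E_n)
\]
with a common law $\mu$. Neither $\mu$ nor the subspaces depend on the particle
state or on $\eps$.

The initial state is $\psi\otimes\eta$, where $\eta\in\mathcal D_0$ and
$\psi=\sum_kc_ke_k$ are unit vectors. Put $p_k=|c_k|^2$. At all times the state
has the form $\Psi=\sum_kc_k\varphi_k$ with unit vectors $\varphi_k\in E_k$.
Let $b_{jk}$ be the squared distance from $\varphi_k$ to $V_{jk}$. Then
\begin{equation}\label{class}
\Psi\in\mathcal C_j\quad\Longleftrightarrow\quad\sum_kp_kb_{jk}\le\eps .
\end{equation}
In that case $\Psi$ has weight at least $1-\eps$ in $e_j\otimes\mathcal D_j$.
Both the particle and the pointer are thus reduced at the recording time.

We regard the rays of the $\varphi_k$ as a Markov chain $X_t$ on
$\prod_k\mathbb P(E_k)$, and the classes as subsets of this space. Its
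$G$-invariant probability measure is denoted by $\pi$.

\subsection{Results}

\begin{theorem}\label{thm:born}
If $\mu$ has a density with respect to Haar measure on $G$, a record forms
almost surely, and the following statements hold.
\begin{enumerate}
\item[(a)] $\displaystyle\lim_{\eps\to0}\ \sup_\psi\|h-p\|_{\rm TV}=0$.
\item[(b)] If the density is bounded, there is a constant $C=C(\mu,n,N,d)$ such
that, for all $\psi$ and all $\eps<1/2$,
\[
\|h-p\|_{\rm TV}\le\eps+C\eps^{m-1}.
\]
\item[(c)] If $\mu$ is Haar measure, then $\|h-p\|_{\rm TV}\le\eps$ for all
$\psi$ and all $\eps<1/2$. The coefficient of $\eps$ cannot be lowered
uniformly in $n$.
\end{enumerate}
\end{theorem}

Part (a) covers the finite GUE steps $e^{-iH_k\Delta t}$ for any $\Delta t>0$.
It also covers every other ensemble in which $(H_1,\dots,H_n)$ has a density,
because the exponential map has nonzero Jacobian almost everywhere. Part (b)
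covers independent GUE diffusions in the sectors, inspected at any fixed
interval, because the heat kernel of $G$ is bounded. Part (c) is the limit of
long intervals.

The proof first computes the volumes of the classes and then relates them to
first entry.

\subsection{Volumes of the detector classes}

\begin{lemma}\label{lem:vol}
Let $v_j=\pi(\mathcal C_j)$, $v=\sum_jv_j$ and $q_j=v_j/v$. Then
\[
\|q-p\|_{\rm TV}\le\eps,\qquad 0<v\le C_0\,\eps^{m-1},
\]
where $C_0$ depends only on $n,N,d$.
\end{lemma}

\begin{proof}
Fix $j$. Under $\pi$ the variables $b_{j1},\dots,b_{jn}$ are independent. For
$k\ne j$ they have the $\mathrm{Beta}(m,d)$ density
\[
\beta(x)=\frac{x^{m-1}(1-x)^{d-1}}{\mathrm B(m,d)} .
\]
The variable $b_{jj}$ has the $\mathrm{Beta}(m-1,d+1)$ density, which equals
\begin{equation}\label{extra}
\frac{(m-1)(1-x)}{d\,x}\,\beta(x)=\beta(x)+\frac1d\big[(1-x)\beta(x)\big]' .
\end{equation}
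Condition \eqref{class} forces $b_{jk}\le\eps$ for some $k$. A union bound
gives $v\le C_0\eps^{m-1}$.

Put $w(b)=\prod_k\beta(b_k)$ and
\[
\Omega=\{b\in[0,1]^n:\ p\cdot b\le\eps\},\qquad F=\int_\Omega w .
\]
On the face $p\cdot b=\eps$ of this polytope define
$d\nu=w\,dS/\|p\|_2$, and let $Z>0$ be the total mass of $\nu$. Set
\[
\gamma_j=\frac1Z\int p_jb_j\,d\nu,\qquad \rho=\frac{d\cdot F}{Z}.
\]
Then $0\le\gamma_j\le p_j$ and $\sum_j\gamma_j=\eps$.

We apply the divergence theorem on $\Omega$ to two vector fields. Neither has
flux through the faces of the cube. The first has $j$-th component $(1-b_j)w$,
and its other components vanish. By \eqref{extra},
\[
v_j=F+\frac1d\int p_j(1-b_j)\,d\nu=\frac Zd\,(p_j-\gamma_j+\rho).
\]
Consequently $v>0$ and
\begin{equation}\label{q}
q_j=\frac{p_j-\gamma_j+\rho}{1-\eps+n\rho}.
\end{equation}

The second field has components $p_kb_k(1-b_k)w$. Since
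$[x(1-x)\beta]'=(m-Nx)\beta$, its divergence is $(m-N\,p\cdot b)w$. Therefore
\[
(m-N\eps)F\le\int\sum_kp_k^2\,b_k(1-b_k)\,d\nu\le\eps(1-\eps)Z .
\]
The last step uses $p_k^2\le p_k$ and the concavity of $x(1-x)$. Moreover,
\[
m-N\eps=m(1-\eps)-d\eps\ge(m-d)(1-\eps)\ge nd\,(1-\eps).
\]
It follows that $n\rho\le\eps$. The denominator in \eqref{q} is then at most
one, so $q_j\ge p_j-\gamma_j$. Hence
$\sum_j(p_j-q_j)_+\le\sum_j\gamma_j=\eps$.
\end{proof}

\subsection{From volumes to first-entry probabilities}

We use one standard fact \cite{Bhat}: if a probability measure $\mu$ on a
compact connected group has a density, then
$g_t=\|\mu^{*t}-\mathrm{Haar}\|_{\rm TV}$ decays exponentially.

\begin{proof}[Proof of Theorem~\ref{thm:born}]
Let $K$ be the transition operator of $X_t$, and let
$\mathcal C=\bigcup_j\mathcal C_j$. From any point, the chain lies in
$\mathcal C$ after $t$ steps with probability at least $v-g_t$. This is
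positive for large $t$, so $T<\infty$ almost surely. The ready state lies in no
class, so $T\ge1$.

For a set $J$ of outcomes, write $h_J$ and $q_J$ for the sums over $J$, and put
\[
f=\sum_{j\in J}1_{\mathcal C_j}-q_J\,1_{\mathcal C},\qquad
u=\sum_{t\ge1}K^tf .
\]
The function $f$ has $\pi$-mean zero and oscillation at most one. Hence
$|K^tf|\le g_t$, and the series converges uniformly. Since $K(f+u)=u$, the
process
\[
u(X_t)+\sum_{s=1}^tf(X_s)
\]
is a martingale. It is bounded up to time $T$, because $f(X_s)=0$ for $s<T$.
Optional stopping gives $h_J-q_J=\E f(X_T)=u(X_0)-\E u(X_T)$. Thus
\begin{equation}\label{entry}
|h_J-q_J|\le2\sum_{t\ge1}\|K^tf\|_\infty .
\end{equation}

(a) Let $\omega(v)$ be the supremum of $\mu(S)$ over sets $S\subset G$ of Haar
measure at most $v$. Absolute continuity gives $\omega(v)\to0$ as $v\to0$. For
every $x$, the set $\{U\in G:Ux\in\mathcal C\}$ has Haar measure $v$. Since
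$|f|\le1_{\mathcal C}$, we obtain
\[
\|K^tf\|_\infty\le\min\{\omega(v),g_t\},\qquad t\ge1 .
\]
By dominated convergence, the right side of \eqref{entry} tends to zero with
$v$. Lemma~\ref{lem:vol} then gives the assertion, uniformly in $\psi$.

(b) Suppose that the density of $\mu$ is at most $B$. The density of
$\mu^{*t}$ differs from $1$ by at most $Bg_{t-1}$, where $g_0=1$. Hence
$\|K^tf\|_\infty\le Bg_{t-1}v$, and
\[
\|h-q\|_{\rm TV}\le2B\Big(\sum_{t\ge0}g_t\Big)C_0\,\eps^{m-1}.
\]
Adding the bound of Lemma~\ref{lem:vol} proves (b).

(c) For Haar steps, $Kf=0$ and $h=q$. For sharpness take $d=1$ and
$\min_kp_k\ge\eps$. In the variables $y_k=p_kb_k$, the set $\Omega$ is a simplex
with a symmetric homogeneous weight. Therefore $\gamma_j=\eps/n$,
$F\propto\eps^{nm}$, and $Z=\partial_\eps F$. Formula \eqref{q} becomes
\[
h_j=\frac{p_j-c\eps/n}{1-c\eps},\qquad c=1-\frac1m .
\]
For $p_1=\dots=p_{n-1}=\eps\to0$, the error is asymptotic to
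$(1-1/n)(1-1/m)\eps$. Since $m>n$, this coefficient tends to one as $n$ grows.
\end{proof}

\subsection{Interpretation}

A record requires the components of all branches outside one pointer subspace
to be small at the same time. In branch $k$, each such complex component must
lie in a disc of area of order $\eps/p_k$. For outcome $j$, branch $j$ has one
component fewer to confine. When all $p_k>0$, this gives
\[
v_j\sim\text{const}\cdot\frac{p_j}{\eps}\prod_k\Big(\frac{\eps}{p_k}\Big)^{m}.
\]
The exponent in $|c_j|^2$ is the real dimension of the extra level. The number
of extra levels is a hypothesis on the device: with $\ell$ of them, the same
scaling gives weights proportional to $p_j^{\ell}$.

The details of the ensemble do not matter. In particular, white noise from the
Gaussian Orthogonal Ensemble also works, although it fails the isotropy test of
\cite{KN}. The matrices $iH$ with $H$ real symmetric generate the Lie algebra
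$\mathfrak u(N)$. By H\"ormander's theorem \cite{Horm}, the resulting diffusion
on $G$ has a smooth density, and part (b) applies.

Formula \eqref{class} also holds when the $c_k$ are vectors in a further space
on which the noise does not act, with $p_k=\|c_k\|^2$. For a screen with equal
bins $I_k$, take $c_k$ to be the restriction of the wave function to $I_k$,
translated to a common interval. The theorem then yields the weights
$\int_{I_k}|\psi|^2$, which are an input to the double-slit simulation
of~\cite{KN}.

Records are rare. For Haar steps and positive $p_k$, the mean number of
inspections is $1/v\asymp\eps^{-(nm-1)}$. Haar steps on the whole of
$\bigoplus_kE_k$ would need the same order, since each pointer subspace has
complex codimension $nm-1$ in that space.

\section{Continuous monitoring and the device limit}

\subsection{Purpose of the calculation}

Under continuous monitoring, a path that reaches a class returns to it many
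times in quick succession. First entry is then governed by capacities instead
of volumes. We keep the model of Section~\ref{sec:model}, run independent GUE
diffusions in the sectors, and let $T$ be the first hitting time of
$\mathcal C$.

\subsection{Results}

\begin{theorem}\label{thm:cont}
For every particle state $\psi$,
\[
\lim_{\eps\to0}h_j=\frac{p_j/(1+\theta p_j)}{\sum_kp_k/(1+\theta p_k)},
\qquad
\theta=\frac{\int_0^\infty s\prod_k(1+p_ks)^{-m}\,ds}
{\int_0^\infty\prod_k(1+p_ks)^{-m}\,ds}.
\]
This limit is within $1/(m-2)$ of the Born law in total variation.
\end{theorem}

\begin{proof}
Sectors with $p_k=0$ do not appear in \eqref{class}, so we let $k$ run over
$S=\{k:p_k>0\}$. Constants may depend on $p,n,N,d$, but not on $\eps$. Fix an
outcome $j$ and write
\[
b_k=b_{jk},\qquad |b|=\sum_kb_k,\qquad m_k=m-\delta_{jk},\qquad
M=M_j=\sum_km_k\ge2 .
\]
Thus $M_j=|S|m-1$ for $j\in S$, and $M_j=|S|m$ otherwise. By \eqref{jacobi},
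the generator $L$ of $X_t$ acts on functions of $b$ as $L_0-L_1$, where
\[
L_0=\sum_k(b_k\partial_k^2+m_k\partial_k),\qquad
L_1=\sum_k(b_k^2\partial_k^2+Nb_k\partial_k).
\]

\emph{Step 1: a test function.} We use the classical potential of an ellipsoid
\cite{Kellogg}. For $p\cdot b\ge\eps$, define $\lambda\ge0$ and $u$ by
\[
\sum_k\frac{b_k}{\eps/p_k+\lambda}=1,\qquad
u=\Phi(\lambda)=\int_\lambda^\infty\prod_k(\eps/p_k+s)^{-m_k}\,ds .
\]
Put $\ell_k=\eps/p_k+\lambda$ and $A_i=\sum_kb_k\ell_k^{-i}$. Implicit
differentiation gives
\begin{equation}\label{lam}
\partial_k\lambda=\frac1{\ell_kA_2},\qquad
\partial_k^2\lambda=\frac{2A_3}{\ell_k^2A_2^3}-\frac2{\ell_k^3A_2^2}.
\end{equation}
Hence $\sum_kb_k(\partial_k\lambda)^2=1/A_2$ and
$\sum_kb_k\partial_k^2\lambda=0$. It follows that
\[
L_0u=\frac1{A_2}\Big(\Phi''+\Phi'\sum_k\frac{m_k}{\ell_k}\Big)=0 .
\]

The ratios $\ell_k/\ell_{k'}$ are bounded, and
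$\min_k\ell_k\le|b|\le\max_k\ell_k$. Every $\ell_k$ is therefore comparable to
$|b|$, and \eqref{lam} gives
\begin{equation}\label{dom}
|u|+|Lu|=|u|+|L_1u|\le C|b|^{1-M}.
\end{equation}
As $\eps\to0$ at fixed $b\ne0$, the function $u$ converges with its derivatives
to $u_0=|b|^{1-M}/(M-1)$.

Under $\pi$, the density of $|b|$ at $r$ is asymptotic to $\kappa_jr^{M-1}$ as
$r\to0$. Here $\kappa_j>0$, and by symmetry it is the same for all $j\in S$.
The bound in \eqref{dom} is thus integrable. Extending $Lu$ by zero to
$\mathcal C_j$, we obtain $Lu\to Lu_0$ in $L^1(\pi)$.

If $w_j$ is the joint density of the $b_k$, then
$w_jLu_0=\sum_k\partial_k\big(b_k(1-b_k)w_j\,\partial_ku_0\big)$. By the
divergence theorem, its integral over $|b|>r$ equals $r^{1-M}(1+O(r))$ times
the density of $|b|$ at $r$. Letting $r\to0$ gives
\[
\int Lu_0\,d\pi=\kappa_j .
\]

\emph{Step 2: Dynkin's formula.} The diffusion is elliptic on a compact
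connected manifold and $\mathcal C$ has interior points, so $\E T<\infty$. On
the boundary of $\mathcal C_j$ we have $\lambda=0$ and
\[
u=\eps^{1-M}I_j,\qquad I_j=\int_0^\infty\prod_k(1/p_k+s)^{-m_k}\,ds .
\]
At the initial point and on the other classes, $|b|\ge1/2$ and $u=O(1)$.
Therefore
\begin{equation}\label{dynkin}
\eps^{1-M_j}I_jh_j=\E\int_0^TLu(X_t)\,dt+O(1).
\end{equation}

\emph{Step 3: averaging.} Let $B$ bound the heat kernel at time one. For
$g\ge0$, the Markov property gives
$\E[g(X_{t+1});T>t]\le B\|g\|_{L^1(\pi)}\PP(T>t)$. Hence
\begin{equation}\label{occ}
\E\int_0^Tg(X_t)\,dt\le\int_0^1\E g(X_t)\,dt+B\|g\|_{L^1(\pi)}\,\E T .
\end{equation}
If $g\le C|b|^{1-M}$, the first term is $O(1)$. Indeed, this majorant is
integrable and is bounded near $X_0$, while the heat kernel from $X_0$ is
bounded away from $X_0$, uniformly for $t\le1$.

Taking $g=|Lu|$ and using \eqref{dynkin} gives $h_j\le C\eps(1+\E T)$. Since
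$\sum_jh_j=1$, we conclude that $\E T\to\infty$.

Given $\alpha>0$, choose a smooth function $\phi$ on the manifold with
$\|\phi-Lu_0\|_{L^1(\pi)}<\alpha$. The equation
$L\chi=\phi-\int\phi\,d\pi$ has a smooth solution. Dynkin's formula for $\chi$
gives
\[
\E\int_0^T\phi(X_t)\,dt=\E T\int\phi\,d\pi+O_\phi(1).
\]
Apply \eqref{occ} to $g=|Lu-\phi|$ and divide by $\E T$. Letting $\eps\to0$ and
then $\alpha\to0$ shows that the right side of \eqref{dynkin} is
$(\kappa_j+o(1))\E T$. Thus
\[
h_j=(\kappa_j+o(1))\,\eps^{M_j-1}\,\E T/I_j .
\]

\emph{Step 4: the limit.} Outcomes outside $S$ carry an additional factor
$\eps$, so their probabilities tend to zero. For $j\in S$ the limits are
proportional to $1/I_j$, and
\[
I_j=\int_0^\infty\Big(\frac1{p_j}+s\Big)\prod_k\Big(\frac1{p_k}+s\Big)^{-m}ds
\ \propto\ \frac1{p_j}+\theta .
\]
This proves the formula.

The ratio of $\prod_k(1+p_ks)^{-m}$ to $(1+s)^{-m}$ is nonincreasing, because
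$\sum_kp_k/(1+p_ks)\ge1/(1+s)$. Hence $\theta$ is at most the mean of the
density proportional to $(1+s)^{-m}$, which is $1/(m-2)$. Finally,
$\lim h_j\ge p_j/(1+\theta p_j)\ge p_j-\theta p_j^2$. The total variation error
is therefore at most $\theta$.
\end{proof}

\subsection{Interpretation}

Continuous monitoring leaves a small bias toward the less probable outcomes.
The bias vanishes as the device grows, with a bound independent of the state
and of the number of outcomes. The Born law of Theorem~\ref{thm:born} is
therefore not an artifact of discrete inspection.

\section{Tuned devices: exact weights and isotropic noise}

\subsection{Purpose of the calculation}

The preceding device works at every tolerance, and the Born weights are not
used in its construction. Two further questions can be answered if the dynamics
may be tuned to $\eps$. The first is whether the error can be zero. The second
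is whether the noise can be isotropic on the whole space, as in {\bf (RM)}.

\subsection{Exact Born weights}

The following construction realizes, by unitary steps, the comparison with a
uniform variable used by Bell \cite{Bell} and Aerts \cite{Aerts}.

\begin{proposition}
For every $n\ge2$ and $0<\eps<1/2$ there are a finite-dimensional device with a
ready state, mutually orthogonal projections $R_j$, and a state-independent law
for independent unitary steps, such that $h_j=p_j$ for every particle state
and $\E T=n+1$.
\end{proposition}

\begin{proof}
Use $\C^n\otimes\C^{n+1}\otimes\C^2\otimes\C^2$, with initial state
$\psi\otimes|0,0,0\rangle$. Each step applies a uniformly random cyclic shift to
the second factor and an independent Haar unitary to the third. For
$l\in\{0,1\}$ choose unit vectors $z_{jkl}\in\C^2$ with
\[
|\langle z_{jkl}|0\rangle|^2=1-\eps+\eps(\delta_{jk}-l).
\]
Let $R_j$ project onto the span of the vectors
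$e_k\otimes|j\rangle\otimes|l\rangle\otimes z_{jkl}$, over all $k$ and $l$.

After each step, the label $a$ of the second factor is uniform on
$\{0,\dots,n\}$. The weight $y$ of $|1\rangle$ in the third factor is uniform on
$[0,1]$. These variables are independent of each other and of the past, and
\[
\|R_j\Psi\|^2=1_{\{a=j\}}\big(1-\eps+\eps(p_j-y)\big).
\]
Each inspection therefore finds the state in $\mathcal C_j$ with probability
$p_j/(n+1)$.
\end{proof}

\subsection{Isotropic noise with a deterministic drive}

Take the space $\C^n\oplus\C^n$. Initial states lie in the first summand, and
$R_j$ projects onto the $j$-th basis vector $r_j$ of the second.

\begin{proposition}
Let $f$ be any continuous map from $\mathbb{CP}^{n-1}$ to probability vectors on
$n$ outcomes, and let $\delta>0$. For all sufficiently small $\eps$ there are a
deterministic time-dependent Hamiltonian and finitely many inspection times
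with the following property. When this Hamiltonian is added to GUE white noise
on the whole space, $|h_j(\psi)-f_j(\psi)|\le\delta$ for all $j$ and $\psi$.
\end{proposition}

\begin{proof}
By unitary invariance of the noise, the state process has the law of
$V(t)X_t$. Here $X$ is the undriven diffusion and $V$ is the propagator of the
drive. We can prescribe $V$ arbitrarily at finitely many positive times.

Let $\Pi$ project onto the first summand, and let
$\mathcal O=\{x:\|\Pi x\|^2\ge1/2\}$. Extend $f$ to $\mathcal O$ by evaluating it
on the ray of $\Pi x$. Fix $t_0>0$ so small that, for all $\psi$ and $j$,
\[
\PP(X_{t_0}\notin\mathcal O)\le\delta/5,\qquad
\big|\E[f_j(X_{t_0});X_{t_0}\in\mathcal O]-f_j(\psi)\big|\le\delta/5 .
\]
The density of $X_{t_0}$ is bounded and Lipschitz in $\psi$, with constants
independent of $\eps$.

Given $x\in\mathcal O$ and a label $j$, choose a unitary $V$ with $Vx=r_j$ and
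$V^{-1}r_l\in\ker\Pi\cap x^\perp$ for $l\ne j$. This is possible because the
latter space has dimension at least $n-1$. An inspection with this value of $V$
records a state $y\in\mathcal O$ exactly when $y$ lies in the ball
$|\langle x,y\rangle|^2\ge1-\eps$, and the outcome is $j$.

Cover $\mathcal O$ by finitely many such balls, with centers $x_i$. Let
$\mathcal A_i$ be the set of points of $\mathcal O$ covered for the first time by
the $i$-th ball. Choose the labels $j_i$ independently with laws $f(x_i)$, and
put
\[
\widetilde h_j(\psi)=\sum_i1_{\{j_i=j\}}\,\PP(X_{t_0}\in\mathcal A_i).
\]
For small $\eps$, uniform continuity of $f$ puts the mean of $\widetilde h_j$
within $\delta/5$ of $\E[f_j(X_{t_0});X_{t_0}\in\mathcal O]$. Its variance is at
most $\max_i\PP(X_{t_0}\in\mathcal A_i)$, which tends to zero uniformly in
$\psi$. Its Lipschitz constant in $\psi$ is bounded independently of $\eps$ and
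of the labels. Chebyshev's inequality on a finite net therefore provides labels
for which every $\widetilde h_j$ is uniformly within $\delta/5$ of its mean. Fix
these labels.

Perform the inspections in order during $[t_0,t_0+s]$. The paths are
continuous, the boundaries of the balls have measure zero, and the density of
$X_{t_0}$ is bounded. For small $s$, the outcome on
$\{X_{t_0}\in\mathcal O\}$ is thus the label of the cell containing $X_{t_0}$,
except with probability at most $\delta/5$, uniformly in $\psi$. The five errors
sum to $\delta$.
\end{proof}

\subsection{Interpretation}

The choice $f_j=|c_j|^2$ shows that fully isotropic noise is compatible with the
Born rule to any accuracy. The same noise is equally compatible with
$f_j\propto|c_j|^4$. In both propositions the outcome law is written into the
device, whereas in Theorem~\ref{thm:born} it follows from the dimensions of the
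subspaces.

\section{Conclusion}

State-independent random Hamiltonians with first-entry recording can produce
Born probabilities for any number of outcomes. They cannot do so through an
unbiased walk of the squared amplitudes, nor on the whole state space. With a
ready device, conserved sectors and one extra level at the matching pointer
position, the Born law follows with a uniform error bound and for a broad class
of ensembles.

First-entry recording remains a postulate, as it is in \cite{KN}. The sector
structure is an assumption on the device, not derived from a microscopic
interaction. If the noise continues after recording, the state eventually
leaves its class, so the persistence of records needs a separate mechanism.
Local unitary noise also leaves the reduced state of a distant entangled
partner unchanged. Joint statistics therefore require Theorem~\ref{thm:born} to
be applied to the joint outcomes, with noise acting on the joint system. The
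claims of \cite{KN} about Newtonian motion are not addressed here.

\begin{thebibliography}{99}

\bibitem{KT} A.~A. Kryukov, Random-matrix reduction in projective quantum
mechanics, arXiv:2606.19272 (2026).

\bibitem{KN} A.~A. Kryukov, Random-matrix reduction in projective quantum
mechanics: Numerical simulations, arXiv:2606.19273 (2026).

\bibitem{KB} A.~A. Kryukov, Classical and quantum dynamics in state space:
Projective Hilbert space, measurement, and classical emergence,
arXiv:2611.02138 (2026).

\bibitem{Torres} F.~E. Torres, Is the Born rule a result of measurement noise?,
arXiv:2407.03139 (2024).

\bibitem{Schulman} L.~S. Schulman, \emph{Time's Arrows and Quantum Measurement},
Cambridge University Press (1997).

\bibitem{WS} N. Wiener and A. Siegel, A new form for the statistical postulate
of quantum mechanics, Phys. Rev. \textbf{91}, 1551 (1953).

\bibitem{Pearle} P. Pearle, Might God toss coins?, Found. Phys. \textbf{12}, 249
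(1982).

\bibitem{BG} A. Bassi and G.~C. Ghirardi, A general argument against the
universal validity of the superposition principle, Phys. Lett. A \textbf{275},
373 (2000).

\bibitem{Mertens} L. Mertens, M. Wesseling, N. Vercauteren, A. Corrales-Salazar
and J. van Wezel, The inconsistency of linear dynamics and Born's rule,
arXiv:2106.10136 (2021).

\bibitem{Demni} N. Demni, A stationary process associated with the Dirichlet
distribution arising from the complex projective space, arXiv:1403.3227 (2014).

\bibitem{Toth} G.~I. T\'oth, Isotropic random walks and Brownian diffusion on
complex projective space, arXiv:2606.11438 (2026).

\bibitem{Bhat} R.~N. Bhattacharya, Speed of convergence of the $n$-fold
convolution of a probability measure on a compact group, Z.
Wahrscheinlichkeitstheorie verw. Geb. \textbf{25}, 1 (1972).

\bibitem{Horm} L. H\"ormander, Hypoelliptic second order differential
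equations, Acta Math. \textbf{119}, 147 (1967).

\bibitem{Kellogg} O.~D. Kellogg, \emph{Foundations of Potential Theory},
Springer (1929).

\bibitem{Bell} J.~S. Bell, On the problem of hidden variables in quantum
mechanics, Rev. Mod. Phys. \textbf{38}, 447 (1966).

\bibitem{Aerts} D. Aerts, A possible explanation for the probabilities of
quantum mechanics, J. Math. Phys. \textbf{27}, 202 (1986).

\end{thebibliography}

\end{document}
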